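\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd,bbm,mathpartir}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Catt}{\ensuremath{\mathsf{Catt}}}
\newcommand{\Cattsu}{\ensuremath{\mathsf{Catt}_{\mathsf{su}}}}
\newcommand{\coh}{\mathsf{coh}\,}
\newcommand{\sub}[1]{\llbracket #1\rrbracket}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pr}{\mathord{/\mkern-5mu/}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\step}{\par\smallskip\noindent$\bullet$\ }

\begin{document}

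\title{\bf Normal Forms for Strictly Unital $\infty$-Categories\\ by Erasing Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The type theory \Cattsu{} of Finster, Reutter, Rice and Vicary presents $\infty$-categories with strict units. Their main theorem says that its definitional equality is generated by a terminating and confluent reduction, and so can be decided by comparing normal forms. We give a short, self-contained proof. The idea is to replace every identity term, together with all its arguments, by a single constant. After this erasure each rule makes terms smaller, and the rules are confluent with no typing assumptions. For a well-typed term, whatever was erased can be recovered from the type. The proof also shows that equality of well-typed terms is decidable in polynomial time.
\end{abstract}

\section{Introduction}

\paragraph{Overview}
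In a weak $\infty$-category the unit laws hold only up to higher cells, which obey further laws of their own. The type theory \Catt~\cite{FM} records all of these cells as terms. Finster, Reutter, Rice and Vicary~\cite{FRRV} made the units strict by adding three equations: \emph{pruning} deletes an identity argument of an operation, \emph{disc removal} deletes a unary composite, and \emph{endo-coherence removal} turns an operation with equal source and target into an identity. To check terms in the resulting theory \Cattsu{} one must decide this equality. They showed that the equations, read from left to right, compute a normal form $N(t)$ for each valid term, and that $s=t$ exactly when $N(s)$ and $N(t)$ are identical.

Two things make this theorem awkward to prove. First, reduction can enlarge a term, because pruning and endo-coherence removal create identities, and an identity carries a cell and its whole boundary as arguments. Second, reduction is not confluent on raw syntax. The unary composite with source $x$, target $y$ and argument the identity on $z$ reduces both to the identity on $x$ and to the identity on $z$. Only typing tells us that $x$ and $z$ must be equal.

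\paragraph{Our Contribution}
Both problems come from the arguments of identities, and these arguments are redundant: the identity on $u$ has type $u\to u$. We therefore erase them. The \emph{skeleton} of a term is obtained by replacing each identity with one constant $\I$. The proof then has three steps.
\begin{itemize}
\item On skeletons the three rules decrease size, and they are confluent without reference to types or dimensions (Proposition~\ref{prop:skeleton}).
\item A reduction step either shrinks the skeleton or takes place inside an identity, hence in lower dimension. So reduction terminates (Proposition~\ref{prop:termination}).
\item A valid irreducible term is determined by its type and its skeleton. So normal forms are unique (Proposition~\ref{prop:recover}).
\end{itemize}
The result is Theorem~\ref{thm:main}. It applies to every reduction strategy, including the standard reduction of~\cite{FRRV}. We also prove the facts about typing on which it rests, so the only result we import is Newman's lemma. Since equality can be tested on skeletons, we obtain a polynomial-time decision procedure (Corollary~\ref{cor:poly}), which does not seem to have been recorded before. The later results of~\cite{FRRV} on disc contexts and rehydration use the normal form theorem, and we do not revisit them.

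\subsection{Related work}

\paragraph{Semistrict Type Theories}
The proof in~\cite{FRRV} fixes a reduction strategy and divides its runs into phases. It then compares each kind of general step with each kind of standard step, by induction on dimension and subterms. Finster, Rice and Vicary~\cite{FRV} treated a theory that also has strict associators, and Rice's thesis~\cite{Rice} proves strong termination and confluence for both theories in a common framework. These later proofs use an ordinal-valued measure of syntactic complexity, and analyse critical pairs of typed terms with the help of equalities in lower dimension. Our rules overlap in the same ways as theirs, but after erasure each overlap closes syntactically. We need no standardisation argument and no ordinals, and dimension plays no part in our confluence argument.

The statements in Section~\ref{sec:properties} are essentially those of~\cite{FRRV}, as is the two-sided induction hypothesis in Theorem~\ref{thm:preservation}. Our proof of the support lemma is a direct induction, where~\cite{FRRV} introduces a second type system. The description of pasting diagrams by trees goes back to Batanin~\cite{Batanin}, and is used for \Catt{} in~\cite{FRV,Rice}.

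\paragraph{Erasure}
Removing annotations to restore confluence is a known method for typed $\lambda$-calculi. Geuvers~\cite{Geuvers} uses it for $\beta\eta$-reduction, which likewise fails to be confluent on raw terms. Brady, McBride and McKinna~\cite{BMM} observed that constructor arguments forced by the type need not be stored. What we add is that, in \Cattsu, erasing the arguments of identities settles termination and confluence together.

\section{The Type Theories \Catt{} and \Cattsu}

We recall the theory of~\cite{FRRV}, writing pasting contexts as trees, and then show that its equality respects typing.

\subsection{The Base Theory \Catt}

\paragraph{Raw Syntax}
Types and terms are generated by
\[ A ::= \star \mid s\to_A t, \qquad\qquad t ::= x \mid \coh(\Delta:A)[\sigma]. \]
A \emph{context} is a list of distinct variables, each with a type over the preceding ones. A \emph{substitution} from $\Delta$ is a list of terms with one entry for each variable of $\Delta$. In a coherence $\coh(\Delta:A)[\sigma]$, the \emph{head} $(\Delta:A)$ consists of a pasting context, defined below, and a type over it. The \emph{arguments} $\sigma$ form a substitution from $\Delta$. The variables of $\Delta$ are bound, and $\equiv$ denotes syntactic identity up to renaming bound variables.

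We also regard a type as a list: $\star$ has no \emph{entries}, and the entries of $s\to_A t$ are those of $A$ followed by $s$ and $t$. The \emph{subterms} of a coherence are the term itself and the subterms of the entries of $A$ and $\sigma$. The \emph{size} of a term is its number of subterm occurrences.

We write $e\sub\sigma$ for the result of applying $\sigma$ to the free variables of a term, type or substitution $e$. This acts on the arguments of a coherence and never on its head. With $\tau\circ\sigma:=\tau\sub\sigma$ we have $e\sub\tau\sub\sigma\equiv e\sub{\tau\circ\sigma}$.

The \emph{inferred type} $\ty(t)$ is the declared type if $t$ is a variable, and $A\sub\sigma$ if $t\equiv\coh(\Delta:A)[\sigma]$. We set $\dim\star=-1$, $\dim(s\to_A t)=\dim A+1$ and $\dim t=\dim\ty(t)+1$. A set of variables is \emph{downward closed} if it contains the free variables of the type of each member. The \emph{support} $\supp(e)$ is the downward closure of the free variables of $e$. Note that $\supp(\ty(t))\subseteq\supp(t)$.

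\paragraph{Pasting Contexts}
A \emph{pasting context} $\Delta$ is given by a finite planar rooted tree, whose height is $\dim\Delta$. A node $v$ of height $k$ with $r$ children carries variables $v_0,\dots,v_r$ of dimension $k$, all of one type $B_v$. This type is $\star$ at the root, and is $v_{i-1}\to_{B_v}v_i$ at the $i$th child of $v$. The variables are listed depth first: $v_0$, then $v_1$ and the first subtree, then $v_2$ and the second subtree, and so on. This traversal is the Dyck word of~\cite{FRRV}. A variable is \emph{locally maximal} if it is carried by a leaf other than the root.

For $m\geq0$, the set $\partial^-_m\Delta$ consists of all variables of dimension less than $m$, together with the first variable of each node of height $m$. The set $\partial^+_m\Delta$ takes the last variable instead. Both sets are downward closed. They differ if $m<\dim\Delta$, and otherwise both contain every variable.

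\paragraph{Identity Terms}
The \emph{disc} $\D^n$ is the linear tree of height $n$, with variables $d_0,d_0',\dots,d_{n-1},d_{n-1}',d_n$. Put $S^{-1}:=\star$ and $S^k:=d_k\to_{S^{k-1}}d_k'$. A substitution from $\D^n$ is a list $\{A,t\}$, consisting of the entries of a type $A$ of dimension $n-1$ followed by a term $t$. An \emph{identity} is a term of the form
\[ \one(A,t):=\coh(\D^n:d_n\to_{S^{n-1}}d_n)[\{A,t\}]. \]
Its inferred type is $t\to_A t$. Being an identity depends only on the head, and $\one(A,t)\sub\sigma\equiv\one(A\sub\sigma,t\sub\sigma)$.

\paragraph{Typing}
The empty context is valid, and $\Gamma,x:A$ is valid if $\Gamma\vdash A$. In a valid context $\Gamma$ we have $\Gamma\vdash\star$, and $\Gamma\vdash x:A$ for each $x:A$ in $\Gamma$. For valid $\Gamma$ and $\Delta$, we have $\Gamma\vdash\sigma:\Delta$ if $\Gamma\vdash x\sub\sigma:C\sub\sigma$ for each $x:C$ in $\Delta$. The other rules are
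\begin{mathpar}
\inferrule{\Gamma\vdash A\\ \Gamma\vdash s:A\\ \Gamma\vdash t:A}{\Gamma\vdash s\to_A t}
\and
\inferrule{\Delta\vdash u\to_B v\\ \Gamma\vdash\sigma:\Delta}{\Gamma\vdash\coh(\Delta:u\to_B v)[\sigma]:(u\to_B v)\sub\sigma}
\end{mathpar}
where the second is subject to the \emph{boundary condition}
\begin{equation}\label{eq:boundary}
\supp(u)=\partial^-_m\Delta\quad\text{and}\quad\supp(v)=\partial^+_m\Delta\quad\text{for some } m\geq\max(0,\dim\Delta-1).
\end{equation}
The cases $m=\dim\Delta-1$ and $m\geq\dim\Delta$ are the two coherence rules of~\cite{FRRV}. (The first of those never applies to $\D^0$, since no term has empty support.) A term is \emph{valid} if it has a type. Pasting contexts are valid by construction.

\subsection{The type theory \Cattsu}

\paragraph{Pruning}
Let $\alpha:a\to_B b$ be locally maximal in $\Delta$. The pasting context $\Delta\pr\alpha$ is obtained by deleting the leaf of $\alpha$ and merging the adjacent variables $a,b$ of its parent, keeping the name $a$. The substitution $\pi_\alpha$ from $\Delta$ sends $\alpha$ to $\one(B,a)$ and $b$ to $a$, and fixes the other variables. For $\sigma$ from $\Delta$, the list $\sigma\pr\alpha$ omits the entries at $\alpha$ and $b$. Since $\alpha$ occurs in no type of $\Delta$,
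\begin{equation}\label{eq:survive}
\text{a variable $x:C$ of $\Delta$ other than $\alpha,b$ has type $C\sub{\pi_\alpha}$ in $\Delta\pr\alpha$.}
\end{equation}

\paragraph{Equality in \Cattsu}
There are three generating equations. Each has the premise that its left side is valid in the ambient context $\Gamma$.
\begin{align}
\coh(\Delta:A)[\sigma]&=\coh(\Delta\pr\alpha:A\sub{\pi_\alpha})[\sigma\pr\alpha]\tag{\textsc{prune}}\\
\coh(\D^{n+1}:S^n)[\sigma]&=d_{n+1}\sub\sigma\tag{\textsc{disc}}\\
\coh(\Delta:u\to_B u)[\sigma]&=\one(B,u)\sub\sigma\tag{\textsc{endo}}
\end{align}
In \textsc{prune}, $\alpha$ is locally maximal and $\alpha\sub\sigma$ is an identity. We add $x=x$ for variables, symmetry, transitivity, and the congruence and conversion rules
\begin{mathpar}
\inferrule{\Delta\vdash A=A'\\ \Gamma\vdash\sigma=\sigma'}{\Gamma\vdash\coh(\Delta:A)[\sigma]=\coh(\Delta:A')[\sigma']}
\and
\inferrule{\Gamma\vdash t:A\\ \Gamma\vdash A=A'}{\Gamma\vdash t:A'}
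\end{mathpar}
Two types, or two substitutions, are equal when they have the same length and equal entries. Equality is reflexive, by induction on syntax.

The raw syntax of~\cite{FRRV} also allows ill-formed expressions, such as a coherence with the wrong number of arguments. Excluding them changes nothing. By induction on derivations, valid expressions are well formed, and if one side of an equation is well formed then so is the other.

\subsection{Properties of Definitional Equality}\label{sec:properties}

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:preservation}
If $\Gamma\vdash s=t$, then $\Gamma\vdash s:A$ holds if and only if $\Gamma\vdash t:A$. Equal types, and equal substitutions from a given context, are both valid or both invalid.
\end{theorem}

\noindent We begin with the routine structural facts.

\begin{lemma}\label{lem:basic}
\leavevmode
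\begin{enumerate}
\item[(i)] The types of a valid term $t$ are exactly the types equal to $\ty(t)$. A valid coherence satisfies the premises of the coherence rule, so its subterms are valid in their own contexts.
\item[(ii)] If $\sigma=\tau$, then $e\sub\sigma=e\sub\tau$.
\item[(iii)] Typing and equality are preserved by valid substitutions, and by valid extensions of the context. In particular, $\ty(t)$ is valid whenever $t$ is.
\item[(iv)] If $\Gamma\vdash A$ and $\Gamma\vdash t:A$, then $\Gamma\vdash\one(A,t):t\to_A t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a typing derivation ends with the variable or coherence rule followed by conversions. Part (ii) is an induction on $e$, using congruence. Part (iii) is an induction on derivations. Substitution leaves heads alone, so it preserves the boundary condition and sends an instance of a generating equation to another instance. In (iv), the hypotheses say that $\{A,t\}$ is valid, and \eqref{eq:boundary} holds because the support of $d_n$ is all of $\D^n$.
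\end{proof}

Write $s\approx t$ if $\supp(s)=\supp(t)$, and extend $\approx$ entrywise to types and substitutions.

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma\vdash e=e'$, then $e\approx e'$.
\item[(ii)] If $\Gamma\vdash t:A$, then $\ty(t)\approx A$.
\item[(iii)] If $\Gamma\vdash\sigma:\Delta$, then $\supp(u\sub\sigma)=\bigcup_{x\in\supp(u)}\supp(x\sub\sigma)$ for each term $u$ over $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on derivations. In (ii), only conversion needs an argument, and it follows from (i). The formula in (iii) clearly holds with the union taken over the free variables of $u$. For $x:C$ in $\Delta$, part (ii) gives
\[ \supp(C\sub\sigma)=\supp(\ty(x\sub\sigma))\subseteq\supp(x\sub\sigma), \]
so passing to the downward closure adds nothing to the union.

In (i), only the generating equations need an argument. The left side has support $\supp(\sigma)$, and its validity premise contains a derivation of $\Gamma\vdash\sigma:\Delta$, to which the induction hypothesis applies.

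\step For \textsc{disc} and \textsc{endo}, the right side is $w\sub\sigma$, where $w$ is $d_{n+1}$ or $\one(B,u)$. The support of $w$ is all of $\Delta$. For \textsc{endo} this is because \eqref{eq:boundary} gives $\partial^-_m\Delta=\supp(u)=\partial^+_m\Delta$, which forces $m\geq\dim\Delta$. Now apply (iii).

\step For \textsc{prune}, let $\alpha:a\to_B b$ and $\alpha\sub\sigma\equiv\one(C,c)$. By (ii) we have $(c\to_C c)\approx(a\to_B b)\sub\sigma$. Hence
\[ \supp(b\sub\sigma)=\supp(a\sub\sigma),\qquad \supp(\alpha\sub\sigma)=\supp(B\sub\sigma)\cup\supp(a\sub\sigma). \]
The entries at $a$ and at the variables of $B$ are retained, so $\supp(\sigma\pr\alpha)=\supp(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:prune}
In an instance of \textsc{prune}, the right side has type $A\sub\sigma$.
\end{lemma}

\begin{proof}
Let $\alpha:a\to_B b$, and abbreviate $\Delta':=\Delta\pr\alpha$, $\pi:=\pi_\alpha$ and $\sigma':=\sigma\pr\alpha$. We check the premises of the coherence rule.

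\step \emph{The head type.} We have $\Delta'\vdash\pi:\Delta$, by \eqref{eq:survive} at the surviving variables, by $a:B$ at $b$, and by Lemma~\ref{lem:basic}(iv) at $\alpha$. Therefore $\Delta'\vdash A\sub\pi$.

\step \emph{The arguments.} Write $\alpha\sub\sigma\equiv\one(C,c)$. Lemma~\ref{lem:basic}(i) gives $(c\to_C c)=(a\to_B b)\sub\sigma$. So $a\sub\sigma=b\sub\sigma$ and $\one(B,a)\sub\sigma=\alpha\sub\sigma$, which says that $\pi\circ\sigma'=\sigma$. Thus $E\sub\sigma=E\sub\pi\sub{\sigma'}$ for every type $E$ over $\Delta$. By \eqref{eq:survive} and conversion, $\Gamma\vdash\sigma':\Delta'$. Taking $E\equiv A$ shows that the inferred type of the right side equals $A\sub\sigma$.

\step \emph{The boundary condition.} Let $q$ be the map on variables that sends $\alpha$ and $b$ to $a$ and fixes the rest, so that $\supp(x\sub\pi)=\supp(q(x))$. We claim that $q(\partial^\pm_m\Delta)=\partial^\pm_m\Delta'$ for every $m\geq0$. If $m<\dim a$, the set is untouched. If $m=\dim a$, merging two adjacent variables of a node sends its first variable to the first and its last to the last. If $m>\dim a$, the set contains $a,b,\alpha$, and both $q$ and pruning simply remove $b$ and $\alpha$. This proves the claim. By Lemma~\ref{lem:support}(iii), and since $\dim\Delta'\leq\dim\Delta$, the type $A\sub\pi$ satisfies \eqref{eq:boundary} with the same $m$ as $A$.
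\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preservation}]
We induct on the derivation of the equality. For terms, by Lemma~\ref{lem:basic}(i), it is enough to show that if either side is valid then the two sides have a common type. Reflexivity, symmetry and transitivity are immediate.

\step For types and substitutions, take the entries in order. By induction each entry has the type of its counterpart, and this converts to the required type. For substitutions the conversion uses Lemma~\ref{lem:basic}(ii).

\step For congruence, suppose by symmetry that $\coh(\Delta:A)[\sigma]$ is valid. Then $A'$ and $\sigma'$ are valid by induction, and $A'$ satisfies \eqref{eq:boundary} by Lemma~\ref{lem:support}(i). Also $A\sub\sigma=A'\sub\sigma=A'\sub{\sigma'}$ by Lemma~\ref{lem:basic}(iii) and (ii).

\step For a generating equation the left side is valid, and the right side has the same type. This is Lemma~\ref{lem:prune} for \textsc{prune}, the validity of $\sigma$ for \textsc{disc}, and Lemma~\ref{lem:basic}(iv) and (iii) for \textsc{endo}.
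\end{proof}

\section{Reduction}

\paragraph{Overview}
We define reduction and state the main theorem. We then study the same rules on skeletons, and transfer first termination and then uniqueness of normal forms back to terms.

\subsection{General reduction}

\begin{definition}[\cite{FRRV}]
A type or substitution reduces by reducing one entry. Variables do not reduce. A coherence $t\equiv\coh(\Delta:A)[\sigma]$ has the following reductions $t\red t'$:
\begin{enumerate}
\item[(A)] reduce $\sigma$;
\item[(B)] apply \textsc{prune} from left to right, provided $t$ is not an identity;
\item[(C)] reduce $A$;
\item[(D)] apply \textsc{disc} from left to right;
\item[(E)] apply \textsc{endo} from left to right, provided $t$ is not an identity.
\end{enumerate}
These steps have no validity premises.
\end{definition}

If $t$ is valid and $t\red t'$, then $t=t'$, by induction on the position of the step. By Theorem~\ref{thm:preservation}, \emph{the reducts of a valid term are equal to it and have the same types}.

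\begin{theorem}\label{thm:main}
Let $s$ and $t$ be valid terms in $\Gamma$.
\begin{enumerate}
\item[(i)] Every reduction sequence from $t$ is finite, and all maximal ones end in the same term $N(t)$.
\item[(ii)] We have $\Gamma\vdash s=t$ if and only if $N(s)\equiv N(t)$.
\end{enumerate}
Hence, on valid terms, reduction is confluent and generates definitional equality, and this equality is decidable. The same holds for valid types and substitutions.
\end{theorem}

The \emph{standard reduction} of~\cite{FRRV} selects one step whenever a step exists, preferring (A) to (E) in that order. By (i) it terminates, and its normal form is our $N(t)$.

\subsection{Reduction of skeletons}

\begin{definition}
\emph{Skeletons} are generated by the raw syntax together with one new constant term $\I$, which is fixed by substitution. The skeleton $|t|$ of a term is given by
\[ |x|:=x,\qquad |\one(A,t)|:=\I,\qquad |\coh(\Delta:A)[\sigma]|:=\coh(\Delta:|A|)[\,|\sigma|\,]\ \text{ for non-identities}, \]
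where types and substitutions are treated entrywise. The relation $\rhd$ applies one of the following rules to any subterm of a skeleton, including subterms of head types:
\begin{align}
\coh(\Delta:P)[\rho]&\;\rhd\;\coh(\Delta\pr\alpha:P\sub{\,|\pi_\alpha|\,})[\rho\pr\alpha]\tag{p}\\
\coh(\D^{n+1}:S^n)[\rho]&\;\rhd\;d_{n+1}\sub\rho\tag{d}\\
\coh(\Delta:w\to_P w)[\rho]&\;\rhd\;\I\tag{e}
\end{align}
In (p), $\alpha$ is locally maximal and $\alpha\sub\rho\equiv\I$. We write $\sim$ for the equivalence relation generated by $\rhd$, and extend it entrywise.
\end{definition}

The point of the definition is that $|\pi_\alpha|$ sends each variable to a variable or to $\I$, and that the result of (e) does not depend on $\rho$.

\begin{proposition}\label{prop:skeleton}
The relation $\rhd$ strictly decreases size and is confluent. In particular, irreducible skeletons related by $\sim$ are identical.
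\end{proposition}

\begin{proof}
Rule (p) drops two arguments and preserves the size of every other entry. Rules (d) and (e) clearly decrease size. Newman's lemma~\cite{Newman} says that a terminating relation is confluent if any two single steps from the same element have a common reduct. We check this by induction on the skeleton $\coh(\Delta:P)[\rho]$.

Two steps in different entries of $P$ or $\rho$ commute, and two steps in the same entry are joined by induction. So we may assume that the first step is at the root, and that the second is a different step.

\step \emph{The first step is} (e). We show that the result of the second step also reduces to $\I$. A step in one of the two copies of $w$ can be repeated in the other, after which (e) applies. Any other inner step, or a root step (p), leaves the source and target identical, so (e) applies at once. A root step (d) is impossible, since $d_n\not\equiv d_n'$.

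\step \emph{The first step is} (d), \emph{and the second is not a root step} (e). The type $S^n$ is irreducible. A step in an argument is either discarded by (d) or can be made afterwards. If (p) applies at the root, then $d_{n+1}\sub\rho\equiv\I$, so (d) gives $\I$. In this case (p) gives a coherence with head type $d_n\to_{S^{n-1}}d_n$, which reduces to $\I$ by (e).

\step \emph{The first step is} (p) \emph{at $\alpha$, and the second is not a root step} (d) \emph{or} (e). A step in an argument cannot affect $\alpha\sub\rho\equiv\I$, and is either discarded by (p) or can be made afterwards. A step in $P$ can be made afterwards in $P\sub{\,|\pi_\alpha|\,}$, because substitution fixes heads and $\I$, and so preserves $\rhd$. Finally, suppose that the second step is (p) at another leaf $\beta$. Each result can still be pruned at the other leaf. In either order we delete both leaves, drop the arguments at $\alpha$, $\beta$ and their targets, send $\alpha$ and $\beta$ to $\I$, and replace each group of merged variables by its first member. The two outcomes are identical.
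\end{proof}

Call a step $s\red t$ \emph{hidden} if it takes place inside an argument of an identity subterm of $s$, and \emph{visible} otherwise.

\begin{lemma}\label{lem:erase}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma\vdash s=t$, then $|s|\sim|t|$.
\item[(ii)] A hidden step $s\red t$ has $|s|\equiv|t|$. A visible step has $|s|\rhd^+|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any coherence $s\equiv\coh(\Delta:A)[\sigma]$, put $s^\circ:=\coh(\Delta:|A|)[\,|\sigma|\,]$. Then $s^\circ\equiv|s|$ unless $s$ is an identity, in which case $s^\circ\rhd\I\equiv|s|$ by (e). Substitution does not change heads, so $|e\sub\sigma|\equiv|e|\sub{\,|\sigma|\,}$. It follows that whenever $s$ and $t$ are the left and right sides of \textsc{prune}, \textsc{disc} or \textsc{endo}, we have $s^\circ\rhd^+|t|$, starting with (p), (d) or (e) respectively. Part (i) now follows by induction on the derivation, since the congruence case gives $s^\circ\sim t^\circ$.

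For (ii), induct on the position of the step. An identity admits only steps (A). These are hidden and yield an identity. If $s$ is not an identity, then $|s|\equiv s^\circ$, and root steps were treated above. A visible step in an entry gives $s^\circ\rhd^+t^\circ\rhd^*|t|$. A hidden step in an entry gives $s^\circ\equiv t^\circ$. Here $t$ is not an identity, because its head either is unchanged or still contains a coherence. So $|s|\equiv|t|$.
\end{proof}

\subsection{Termination of reduction}

\begin{lemma}\label{lem:dimension}
Every subterm of a valid term $t$ has dimension at most $\dim t$.
\end{lemma}

\begin{proof}
We induct on $t$. Let $t\equiv\coh(\Delta:u\to_B v)[\sigma]$ have dimension $n$. The entries of the head type have dimension less than $n$. By induction so do their subterms, including the free variables of $u$. The type of a variable of $\Delta$ mentions only variables of lower dimension, so all members of $\supp(u)$ have dimension less than $n$. By \eqref{eq:boundary}, one of them has dimension at least $\dim\Delta-1$. Thus $\dim\Delta\leq n$. The arguments therefore have dimension at most $n$, and by induction so do their subterms.
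\end{proof}

\begin{proposition}\label{prop:termination}
No valid term has an infinite reduction sequence.
\end{proposition}

\begin{proof}
We induct on the dimension $n$ of the term, for all contexts at once. Suppose there is an infinite sequence. Its members are valid of dimension $n$. By Lemma~\ref{lem:erase}(ii) and Proposition~\ref{prop:skeleton}, only finitely many of its steps are visible. After the last of these, the outermost identities stay at finitely many fixed positions, and every step reduces an argument of one of them. So some such argument has an infinite reduction sequence. It is valid, and its dimension is less than that of its identity, which is at most $n$ by Lemma~\ref{lem:dimension}. This contradicts the induction hypothesis.
\end{proof}

\subsection{Reduction generates definitional equality}

It remains to recover the erased arguments from the type.

\begin{proposition}\label{prop:recover}
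Let $s,t$ be valid irreducible terms in $\Gamma$.
\begin{enumerate}
\item[(i)] The skeleton $|s|$ is irreducible.
\item[(ii)] If $s$ and $t$ have a common type and $|s|\sim|t|$, then $s\equiv t$.
\end{enumerate}
Likewise, two valid irreducible types, or two valid irreducible substitutions from the same context, are identical if their skeletons are related by $\sim$.
\end{proposition}

\begin{proof}
The last statement follows by applying (ii) to the entries in order: once the earlier entries are known to be identical, the next two have a common type. We prove (i) and (ii) together, for all contexts, by induction on a bound for the sizes of $s$ and $t$. We may thus use the last statement for lists of smaller terms.

For (i), we may assume that $s\equiv\coh(\Delta:A)[\sigma]$ is not an identity. The entries of $|A|$ and $|\sigma|$ are irreducible by induction. Only identities erase to $\I$, and only variables erase to variables. So a root step (p) or (d) on $|s|$ would give a step (B) or (D) on $s$. A root step (e) would mean that $A\equiv u\to_B v$ with $|u|\equiv|v|$. Both $u$ and $v$ have type $B$, so $u\equiv v$ by induction, and $s$ would have a step (E).

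For (ii), part (i) and Proposition~\ref{prop:skeleton} give $|s|\equiv|t|$. There are three cases.

\step If this skeleton is a variable, then $s$ and $t$ are both that variable.

\step If it is a coherence, then $s\equiv\coh(\Delta:A)[\sigma]$ and $t\equiv\coh(\Delta:A')[\sigma']$, with $|A|\equiv|A'|$ and $|\sigma|\equiv|\sigma'|$. By induction $A\equiv A'$ and $\sigma\equiv\sigma'$.

\step If it is $\I$, then $s\equiv\one(B,u)$ and $t\equiv\one(C,v)$. They have a common type, so $(u\to_B u)=(v\to_C v)$. Hence $\{B,u\}$ and $\{C,v\}$ are equal substitutions from the same disc. Their skeletons are related by Lemma~\ref{lem:erase}(i), so they are identical by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Termination is Proposition~\ref{prop:termination}. Suppose $s=t$, and let $s'$ and $t'$ be any irreducible reducts of $s$ and $t$. Then $s'=s=t=t'$. So $s'$ and $t'$ have a common type by Theorem~\ref{thm:preservation}, and $|s'|\sim|t'|$ by Lemma~\ref{lem:erase}(i). Proposition~\ref{prop:recover} gives $s'\equiv t'$.

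Taking $s\equiv t$ proves (i), and the general case is the forward direction of (ii). Conversely, $N(s)\equiv N(t)$ implies $s=N(s)\equiv N(t)=t$. Any two reducts of $t$ reduce to $N(t)$, which is confluence. Equal terms have a common reduct, so reduction generates equality. Computing and comparing normal forms decides it. Types and substitutions reduce and are compared entrywise, so the statements extend to them.
\end{proof}

\section{Examples and Complexity}

\begin{example}[Associator on a unit]
We repeat an example of~\cite{FRRV} on skeletons, showing only locally maximal arguments. Let $\Delta_k$ be the pasting context of $k$ composable arrows, and write $\cdot$ for the binary composite. The skeleton $a\cdot\I$ reduces to $a$ by (p) and then (d), and similarly $\I\cdot c$ reduces to $c$. So
\begin{align*}
\coh(\Delta_3:(a\cdot b)\cdot c\to a\cdot(b\cdot c))[f,\I,g]
&\;\rhd\;\coh(\Delta_2:(a\cdot\I)\cdot c\to a\cdot(\I\cdot c))[f,g]\\
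&\;\rhd^+\;\coh(\Delta_2:a\cdot c\to a\cdot c)[f,g]\;\rhd\;\I.
\end{align*}
The associator is therefore equal to an identity, and its type tells us that this is the identity on $f\cdot g$.
\end{example}

In general, equality can be decided without ever rebuilding the erased arguments.

\begin{corollary}\label{cor:poly}
Valid terms $s,t$ in $\Gamma$ are equal if and only if $|s|\sim|t|$ and $|\ty(s)|\sim|\ty(t)|$. This can be decided in time polynomial in the written lengths of $\Gamma$, $s$ and $t$.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:preservation} and Lemmas~\ref{lem:basic}(i) and~\ref{lem:erase}(i). Conversely, suppose they hold. The inferred types are valid, and Proposition~\ref{prop:recover} applied to their normal forms gives $\ty(s)=\ty(t)$. Then $N(s)$ and $N(t)$ have a common type, and the same proposition gives $N(s)\equiv N(t)$.

An inferred type is either read from $\Gamma$ or obtained by one substitution, so its length is at most quadratic in that of the input. By Proposition~\ref{prop:skeleton}, a skeleton of size $k$ reaches its unique normal form in fewer than $k$ steps. Each step can be found and performed in polynomial time.
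\end{proof}

\end{document}
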